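\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\eps{{\varepsilon}}
\newcommand\E{{\mathbb E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}

\title{On the number of chains in families with a forbidden induced subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}

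\begin{document}

\maketitle

\begin{abstract}
The classical theorems that force a family $\cF\subseteq 2^{[n]}$ to contain an arbitrary poset require $\cF$ to be dense. We prove a theorem that also applies to exponentially sparse families. For every poset $P$, a family with no induced copy of $P$ contains only $n^{o(n)}$ of the $n^{(1+o(1))n}$ chains of $2^{[n]}$, and only $(Ck^{\eps})^n$ chains with $k$ elements, where $\eps>0$ is arbitrary and $C=C(P,\eps)$. The Stanley--Wilf theorem for permutations suggests that the number of chains should be at most exponential in $n$. We show that this is false already for the $6$-dimensional Boolean lattice. The upper bound is proved by a fingerprint algorithm that runs over many scales, and the lower bound comes from Davenport--Schinzel sequences.
\end{abstract}

\section{Introduction}

A family $\cF\subseteq 2^{[n]}$ contains a \emph{weak copy} of a finite poset $P$ if there is an injection $\phi:P\to\cF$ such that $p\le q$ implies $\phi(p)\subseteq\phi(q)$. The copy is \emph{induced} if the converse implication also holds. A family with no such copy is \emph{$P$-free}, respectively \emph{induced $P$-free}. We write $C_h$ for the chain with $h$ elements and $Q_d$ for the Boolean lattice $2^{[d]}$.

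The forbidden subposet problem asks what forces a family to contain $P$, and the standard answers are in terms of density. Bukh~\cite{bukh} proved that if the Hasse diagram of $P$ is a tree and $P$ has height $h$, then the largest $P$-free family has size $(h-1+O(1/n))\binom{n}{\lfloor n/2\rfloor}$. Patk\'os and Treglown~\cite{pt} conjectured that slightly larger families contain linear blow-ups of $P$. They proved this for trees of radius at most $2$, and used it to count $P$-free families and to solve the random version of the problem for these trees. The counting result was extended to all tree posets by Balogh, Garcia and Wigal~\cite{bgw}. Jiang, Longbrake, Spiro and Yepremyan~\cite{jlsy} obtained both results for induced copies of all tree posets.

For arbitrary posets the basic result is the following.

\begin{theorem}[Methuku and P\'alv\"olgyi~\cite{mp}]\label{thm:mp}
For every poset $P$ there is a constant $C$ such that every induced $P$-free family in $2^{[n]}$ has size at most $C\binom{n}{\lfloor n/2\rfloor}$.
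\end{theorem}

M\'eroueh~\cite{mer} strengthened this by bounding the Lubell mass $\sum_{F\in\cF}\binom{n}{|F|}^{-1}$. Recent counting results for general classes of posets appear in~\cite{als,jly}. None of these theorems finds a copy of $P$ in a family of size, say, $1.1^n$.

The blow-ups of~\cite{pt} suggest a hypothesis that makes sense for such sparse families, namely \emph{branching}. The $t$-blow-up of a chain, rooted at its least element, is a $t$-ary tree. A tree does not contain every poset. However, $2^{[n]}$ has no room for a tree with more than $2^n$ leaves, so if the branching continues for long enough then the branches must meet again. Can they do so without creating $P$?

A natural measure of branching is the number $\ch(\cF)$ of \emph{chains} in $\cF$, that is, of non-empty subfamilies totally ordered by inclusion. We have $\ch(2^{[n]})=n^{(1+o(1))n}$. If $\cF$ is $P$-free then its chains have fewer than $|P|$ elements, and so $\ch(\cF)\le |P|^n$; see~\cite{gkp,gmnpv} for much finer results in this setting. An induced $P$-free family can have long chains, and then no such bound is evident. Let $\ch^*(n,P)$ be the maximum of $\ch(\cF)$ over all induced $P$-free families $\cF\subseteq 2^{[n]}$. Our main result says that forbidding any single poset removes almost all of the entropy of the chains.

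\begin{theorem}\label{thm:upper}
For every poset $P$ and every $\eps>0$ there is a constant $C$ such that the following holds for all $n,k\in\mathbb N$. Every induced $P$-free family $\cF\subseteq 2^{[n]}$ contains at most $(Ck^{\eps})^n$ chains with at most $k$ elements. In particular,
$$\ch^*(n,P)=n^{o(n)}.$$
\end{theorem}

Theorem~\ref{thm:mp} was deduced from a higher-dimensional form of the Marcus--Tardos theorem~\cite{mt}, which also implies that a class of permutations avoiding a fixed pattern grows at most exponentially. Maximal chains of $2^{[n]}$ are permutations, so one might expect that $\ch^*(n,P)\le C^n$ for some $C=C(P)$. This holds for the ladders $C_h\times C_2$ (Observation~\ref{obs:ladder}). Our second result shows that it fails in general, and hence that the factor $k^\eps$ in Theorem~\ref{thm:upper} cannot be removed.

\begin{theorem}\label{thm:lower}
For every constant $C$ we have $\ch^*(n,Q_6)\ge C^n$ for all sufficiently large $n$.
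\end{theorem}

The construction adapts the Davenport--Schinzel sequences of Hart and Sharir~\cite{hs}. The closest phenomenon known to us is the superexponential growth of sets of permutations of bounded VC-dimension, found by Cibulka and Kyn\v{c}l~\cite{ck}.

We give two illustrations of Theorem~\ref{thm:upper}. The first answers the question about branching when the branching is polynomial. The families in it can have size $2^{O(\delta n)}$.

\begin{corollary}\label{cor:branch}
Let $P$ be a poset, let $\delta>0$ and let $n$ be sufficiently large. Suppose that $\cF_0,\dots,\cF_\ell\subseteq 2^{[n]}$ are non-empty, that $\ell\ge\delta n$, and that for each $j<\ell$ every member of $\cF_j$ is properly contained in at least $n^\delta$ members of $\cF_{j+1}$. Then $\cF_0\cup\dots\cup\cF_\ell$ contains an induced copy of $P$.
\end{corollary}

The second concerns the poset Ramsey number $R(P,Q_n)$ of Axenovich and Walzer~\cite{awal}. This is the least $N$ such that every blue/red colouring of $2^{[N]}$ contains a blue induced $P$ or a red induced $Q_n$. Gr\'osz, Methuku and Tompkins~\cite{gmt} bounded $R(Q_2,Q_n)$ by counting blue chains. Combining their lemma with Theorem~\ref{thm:upper} gives the following statement, which is posed as a conjecture in~\cite{winter}.

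\begin{corollary}\label{cor:ramsey}
For every poset $P$ we have $R(P,Q_n)=n+o(n)$.
\end{corollary}

To prove Theorem~\ref{thm:upper} we bisect a chain repeatedly and bound the number of choices for each midpoint. Elements of the ground set carry marks, which record how much of $P$ has been embedded with their help at smaller scales. At each bisection one of two things happens. Either the partial copies of $P$ can be extended by one more element, in which case new marks are placed, or a midpoint is determined by a small fingerprint. The first alternative will be rare, because marks are only placed on elements that have few recent marks. As in~\cite{pt}, the fingerprint is found by an algorithm in the spirit of Kleitman and Winston~\cite{kw} that follows an attempted embedding of $P$.

Section~\ref{sec:pre} collects three tools. All the results above are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:further} we treat ladders and discuss the gap that remains between Theorems~\ref{thm:upper} and~\ref{thm:lower}.

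\smallskip

{\noindent\bf Notation.} Logarithms are natural unless a base is shown. We put $\binom{a}{\le b}:=\sum_{j\le b}\binom aj$. An \emph{up-set} of a poset is a possibly empty subset that is closed upwards.

\section{Preliminaries}\label{sec:pre}

Let $I$ be a finite set, and let $\cK$ be a non-empty family of sets that all agree outside $I$. An element of $I$ is \emph{free} in $\cK$ if it lies in some but not all members of $\cK$. Otherwise it is \emph{fixed}. Given $\gamma>0$, the \emph{score} of $\cK$ is
$$\sigma(\cK):=\log|\cK|+\gamma\cdot|\{z\in I: z\text{ is fixed in }\cK\}|.$$
We call $\cK$ \emph{spread} if, whenever $J$ is a set of free elements and $J'\subseteq J$, at most $e^{-\gamma|J|}|\cK|$ members $D\in\cK$ satisfy $D\cap J=J'$. Passing to a spread subfamily is a standard device; see for example~\cite{alwz,gpw}.

\begin{lemma}\label{lem:spread}
Given $\gamma>0$ and $m\in\mathbb N$, there are $\beta\in(0,1/2)$ and $s\in\mathbb N$ with the following properties.
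\begin{itemize}
\item[(i)] Every $\cK$ has a non-empty spread subfamily of score at least $\sigma(\cK)$.
\item[(ii)] Suppose that $\cK$ is spread, that $y\ge s$, and that we are given at most $2^m$ sets $J$, each consisting of $y$ free elements. Then at least half of the members $D\in\cK$ satisfy $\beta y\le|D\cap J|\le(1-\beta)y$ for all of these sets $J$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a non-empty subfamily of maximum score. If it were not spread, then prescribing a suitable trace on $J$ would increase the score.

For (ii), choose $\beta$ so that $\binom{y}{\le\beta y}\le e^{\gamma y/2}$ for all $y$. The proportion of members that fail is at most $2^{m+1}e^{\gamma y/2}e^{-\gamma y}$, and this is at most $1/2$ if $s$ is large.
\end{proof}

The next lemma splits a set into a part on which some random member of $\cG$ is large everywhere, and a fractionally partitioned part on which every member of $\cG$ is small.

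\begin{lemma}\label{lem:minimax}
Let $V$ be a finite set, let $\eta>0$, and let $\cG$ be a finite non-empty set of non-decreasing functions $g:2^V\to[0,\infty)$. Then there are a partition $V=Z\cup Y$ and weights $\omega(S)\ge0$, for $S\subseteq Y$, such that:
\begin{itemize}
\item[(i)] some random $g\in\cG$ satisfies $\E\, g(S)\ge\eta|S|-1$ for all $S\subseteq Z$;
\item[(ii)] $\sum_{S\ni z}\omega(S)=1$ for all $z\in Y$;
\item[(iii)] $\sum_S\omega(S)(g(S)+1)\le\eta|V|$ for all $g\in\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\omega:2^V\to[0,\infty)$ \emph{admissible} if $\sum_{S\ni z}\omega(S)\le1$ for all $z\in V$ and
$$\sum_S\omega(S)\big(g(S)+1-\eta|S|\big)\le0\qquad\text{for all }g\in\cG.$$
The admissible functions form a non-empty compact set. Choose one that maximises $\sum_S\omega(S)|S|$, and let $Z$ be the set of $z$ with $\sum_{S\ni z}\omega(S)<1$.

Suppose that (i) fails. By the minimax theorem there is a probability distribution $\omega'$ on the subsets of $Z$ with $\sum_S\omega'(S)(g(S)+1-\eta|S|)<0$ for all $g\in\cG$. In particular $\sum_S\omega'(S)|S|>0$. Adding a small multiple of $\omega'$ to $\omega$ contradicts maximality, so (i) holds.

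Admissibility gives the inequality in (iii). Finally, move the weight of each set $S$ to $S\setminus Z$. This preserves (iii) and gives (ii).
\end{proof}

The last tool is needed only for Corollary~\ref{cor:ramsey}.

\begin{lemma}[Gr\'osz, Methuku and Tompkins~\cite{gmt}; see~\cite{awin} for this form]\label{lem:chain}
Let $X$ and $Y$ be disjoint sets with $|X|=n$ and $|Y|=k$. Suppose that a blue/red colouring of $2^{X\cup Y}$ has no red induced $Q_n$. Then for every ordering $y_1,\dots,y_k$ of $Y$ there is a blue chain $B_0\subset\dots\subset B_k$ with $B_j\cap Y=\{y_1,\dots,y_j\}$ for all $j$.
\end{lemma}

\section{The proofs of our main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $P$, $\eps\in(0,1)$ and an induced $P$-free family $\cF\subseteq2^{[n]}$. Let $p_1,\dots,p_m$ be a linear extension of $P$, and put $P_i:=\{p_1,\dots,p_i\}$.

\begin{definition}
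For $0\le i\le m$, an \emph{$i$-tuple} is a sequence $f=(f_1,\dots,f_i)$ of members of $\cF$ such that $f_a\subseteq f_b$ whenever $p_a\le p_b$. The \emph{type} of $z\in[n]$ is $\{p_a:z\in f_a\}$, which is an up-set of $P_i$. For $S\subseteq[n]$ we put
$$\val(f,S):=\min_\tau|\{z\in S:z\text{ has type }\tau\}|,$$
where the minimum is over all up-sets $\tau$ of $P_i$.
\end{definition}

The value is non-decreasing in $S$, and the empty $0$-tuple has $\val(f,S)=|S|$. If $f$ is an $m$-tuple and some $z$ has type $\{q:q\ge p_a\}$, then $f_a\not\subseteq f_b$ whenever $p_a\not\le p_b$. So an $m$-tuple in which all types occur is an induced copy of $P$. Therefore
\begin{equation}\label{eq:free}
\val(f,S)=0\quad\text{for every $m$-tuple $f$ and every $S$.}
\end{equation}

\smallskip
{\noindent\bf Constants.}
Put $\gamma:=\eps/(12m)$, and take $\beta$ and $s$ from Lemma~\ref{lem:spread}. Choose an integer $K\ge2/\gamma$ such that $\binom{r}{\le2r/K}\le e^{\gamma r}$ for all $r$. Let $h_0:=1$ and $\eta_0:=1/2$. For $i=0,\dots,m-1$ in turn, choose a positive multiple $L_i$ of $K$ and then $\eta_{i+1}\in(0,1/2]$ so that the numbers
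$$h_{i+1}:=(L_i+1)h_i,\qquad R_i:=(2m)^{h_{i+1}},\qquad\lambda_i:=\log(R_i/\gamma),\qquad\xi_i:=L_i(1+s+2/\beta)\eta_{i+1}$$
satisfy
\begin{equation}\label{eq:const}
\lambda_i(1-\eta_i)^{L_i/K}\le\gamma\qquad\text{and}\qquad\lambda_iR_i\xi_i\le\gamma.
\end{equation}
The first inequality holds for large $L_i$ because $\lambda_i$ grows only linearly in $L_i$. The second then holds for small $\eta_{i+1}$. Finally, let $c_1:=\log(2m)\sum_{i<m}R_i$ and $c_0:=c_1+1/\eta_m$. All these constants depend only on $P$ and $\eps$.

\smallskip
{\noindent\bf Markings.}
Let $r\ge h_m$ be an integer. We call $0,\dots,r$ the \emph{scales}. Consider sets $Z_{i,d}\subseteq[n]$, for $0\le i<m$ and $0\le d\le r$. For $d\ge h_m$, say that $z$ is \emph{$i$-saturated at $d$} if $z\in Z_{i,d-jh_i}$ for at least $L_i/K$ values of $j\in[L_i]$. The sets form a \emph{marking} if:
\begin{itemize}
\item $Z_{0,d}=[n]$ for all $d$;
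\item $Z_{i,d}=\emptyset$ if $i\ge1$ and $d<h_m$;
\item if $i\ge1$ and $d\ge h_m$, then no element of $Z_{i,d}$ is $i$-saturated at $d$.
\end{itemize}

Fix $i\ge1$ and $z$. Among any $L_i$ consecutive scales from one residue class modulo $h_i$, at most $L_i/K$ scales $d$ have $z\in Z_{i,d}$, as one sees by considering the last of them. So there are at most $(r+L_ih_i)/K\le2r/K$ such scales in total. By the choice of $K$,
\begin{equation}\label{eq:sparse}
\text{there are at most $e^{\gamma mrn}$ markings, and each has }\sum_{i\ge1}\sum_d|Z_{i,d}|\le\gamma mrn.
\end{equation}

\smallskip
{\noindent\bf Good nodes.}
A \emph{node} is a triple $v=(A,B,d)$, where $A\subseteq B$ are members of $\cF$ and $d$ is a scale. Its \emph{window} is $I(v):=B\setminus A$. Given a marking, we define \emph{good} nodes by induction on the scale. Every node of scale $0$ is good. Now let $v=(A,B,d)$ with $d\ge1$.

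A \emph{midpoint} of $v$ is a set $D\in\cF$ with $A\subseteq D\subseteq B$ such that $(A,D,d-1)$ and $(D,B,d-1)$ are good. Let $\cM(v)$ be the family of midpoints.

The only \emph{$0$-refinement} of a node $(A,B,d)$ is the sequence $A,B$. For $1\le h\le d$, an \emph{$h$-refinement} of $v$ is a sequence $A=G_0\subseteq\dots\subseteq G_{2^h}=B$ obtained by joining $(h-1)$-refinements of $(A,D,d-1)$ and $(D,B,d-1)$, for some $D\in\cM(v)$. Its \emph{pieces} are the good nodes $(G_{j-1},G_j,d-h)$.

If $h_i\le d$, an $i$-tuple is \emph{at $v$} if each of its entries occurs in some $h_i$-refinement of $v$. Different entries may use different refinements. A set $Z$ is \emph{$i$-usable at $v$} if there is a random $i$-tuple $f$ at $v$ such that
$$\E\val(f,S)\ge\eta_i|S|-1\qquad\text{for all }S\subseteq Z.$$

We declare $v$ to be good if $\cM(v)\ne\emptyset$ and, in the case $d\ge h_m$, also the following two conditions hold:
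\begin{itemize}
\item[(G1)] $Z_{i,d}\cap I(v)$ is $i$-usable at $v$ for all $1\le i<m$;
\item[(G2)] $\log|\cM(v)|\le(3m+1)\gamma|I(v)|+\sum_{i\ge1}|Z_{i,d}\cap I(v)|+c_0$.
\end{itemize}

We record some immediate consequences.
\begin{itemize}
\item Whether $v$ is good depends only on the sets $Z_{i,e}\cap I(v)$ with $e\le d$. The family $\cM(v)$ and the refinements of $v$ depend only on those with $e<d$.
\item If $\cM(v)\neq\emptyset$, then $v$ has $h$-refinements for all $h\le d$. Replacing each piece of an $h$-refinement by an $h'$-refinement of that piece gives an $(h+h')$-refinement. Also, the constant tuple $(A,\dots,A)$ is at $v$ whenever $h_i\le d$.
\item If $0\le i<m$ and $u$ is a good node of scale $e\ge h_i$, then $Z_{i,e}\cap I(u)$ is $i$-usable at $u$. Indeed, this is trivial if $i=0$ or $e<h_m$, and otherwise it is (G1).
\end{itemize}

The heart of the proof is the following lemma.

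\begin{lemma}\label{lem:key}
Let $v$ be a node of scale $d\ge h_m$. Suppose that a marking has been defined at all scales below $d$, and that $\cM(v)\ne\emptyset$. Then the sets $Z_{i,d}\cap I(v)$, for $1\le i<m$, can be chosen so that $v$ is good and no element of $Z_{i,d}\cap I(v)$ is $i$-saturated at $d$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
No chain has more than $n+1$ elements, so we may assume that $k\le n+1$. Let $r:=\lceil\log_2k\rceil$; then $2^r\le4n$. If $r<h_m$, the trivial bound $(k+1)^n$ suffices, so assume that $r\ge h_m$. By repeating its largest member, write each chain with at most $k$ elements as a sequence $G_0\subseteq\dots\subseteq G_{2^r}$.

For each such sequence there is a marking under which all the nodes $(G_{(j-1)2^d},G_{j2^d},d)$ are good. We build it one scale at a time. The nodes of scale $d\ge1$ have disjoint windows, and each has a midpoint because the nodes of scale $d-1$ are good. If $d<h_m$ they are therefore good. Otherwise we apply Lemma~\ref{lem:key} to each of them, and for $i\ge1$ we put nothing else into $Z_{i,d}$. Under this marking the sequence is an $r$-refinement of the good node $(G_0,G_{2^r},r)$.

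Now fix a marking, and let $N(v)$ be the number of $d$-refinements of a good node $v$ of scale $d$. Put $\alpha_e:=1$ for $e<h_m$ and $\alpha_e:=(3m+1)\gamma$ otherwise. We claim that
$$\log N(v)\le\sum_{e=1}^d\Big(\alpha_e|I(v)|+\sum_{i\ge1}|Z_{i,e}\cap I(v)|\Big)+(2^d-1)c_0.$$
This follows by induction on $d$, because every midpoint splits $I(v)$ into two windows. To bound the number of midpoints we use (G2) when $d\ge h_m$, and $|\cM(v)|\le2^{|I(v)|}$ otherwise.

There are at most $4^n$ choices for $G_0$ and $G_{2^r}$. By \eqref{eq:sparse}, the logarithm of the number of chains is at most
$$n\log4+(5m+1)\gamma rn+h_mn+4c_0n.$$
Since $(5m+1)\gamma\le\eps/2$ and $r\le2\log k+1$, this is at most $\eps n\log k+n\log C$ for a suitable $C=C(P,\eps)$. The last assertion of the theorem follows by taking $k=n+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Write $v=(A,B,d)$, $I:=I(v)$, $w:=|I|$ and $\cM:=\cM(v)$. If $w<1/\eta_m$, we take all the new sets to be empty. Then $v$ is good, because $\log|\cM|\le w\le c_0$. So assume that $\eta_mw\ge1$.

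\smallskip
{\noindent\bf Choosing the marks.}
Every element is $0$-saturated at $d$. For $0\le i<m$, let $I_i$ be the set of $z\in I$ for which $i$ is the largest index such that $z$ is $i$-saturated at $d$.

For $i\le m-2$, apply Lemma~\ref{lem:minimax} with $V=I_i$ and $\eta=\eta_{i+1}$, where $\cG$ consists of the functions $\val(f,\cdot)$ for all $(i+1)$-tuples $f$ at $v$. We let $Z_{i+1,d}\cap I$ be the resulting set $Z$, and write $Y_i$ and $\omega_i$ for the remaining set and its weights. No element of $I_i$ is $(i+1)$-saturated at $d$, so this choice is allowed, and (G1) holds.

For $i=m-1$, put $Y_{m-1}:=I_{m-1}$, and let $\omega_{m-1}$ give weight $1$ to this set and $0$ to its proper subsets. Using \eqref{eq:free} in this last case, we have for all $0\le i<m$ that
\begin{align}
\sum_S\omega_i(S)|S\cap X|&=|X|&&\text{for all }X\subseteq Y_i,\label{eq:cover}\\
\sum_S\omega_i(S)\big(\val(f,S)+1\big)&\le\eta_{i+1}w&&\text{for all $(i+1)$-tuples $f$ at $v$.}\label{eq:poor}
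\end{align}
Let $Z^*:=\bigcup_{i\ge1}(Z_{i,d}\cap I)$, so that $Z^*,Y_0,\dots,Y_{m-1}$ partition $I$. It remains to prove (G2).

\smallskip
{\noindent\bf A game.}
Pass to the members of $\cM$ with the most common trace on $Z^*$, and apply Lemma~\ref{lem:spread}(i). This gives a spread family $\cK_0\subseteq\cM$ in which all elements of $Z^*$ are fixed and
\begin{equation}\label{eq:start}
\sigma(\cK_0)\ge\log|\cM|-|Z^*|.
\end{equation}

Each $D\in\cK_0$ plays the following game against an opponent. A position is a spread family $\cK$ containing $D$, and the first position is $\cK_0$. In a move, $D$ names a pair $(i,T)$ with $0\le i<m$ and $T\subseteq D\cap I$, and pays the \emph{price}
$$\pi(i,T):=\lambda_i|T|+e^{-\lambda_i}w+\log(2m).$$
The opponent then replaces $\cK$ by a spread subfamily which still contains $D$, and all of whose members contain $T$. The player may stop once all members of $\cK$ contain $D$. The named sets together form the fingerprint of $D$.

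Note that fixed elements stay fixed. Also, since $D\in\cK$, a fixed element of $D$ lies in all members of $\cK$.

\begin{claim}\label{cl:strategy}
Every $D\in\cK_0$ has a strategy that stops after at most $\sum_iR_i$ moves and pays at most $3m\gamma w+c_1$ in total.
\end{claim}

Let us see why this implies (G2). Since $\sum_{T\subseteq I}e^{-\lambda|T|}\le\exp(e^{-\lambda}w)$, we have $\sum_{(i,T)}e^{-\pi(i,T)}\le1/2$. Run the strategies of all members of $\cK_0$ simultaneously, as follows.

Suppose that the common position $\cK$ has at least two members. At most one of them stops, since such a member equals $\bigcap\cK$. So at least half of them move, and some pair $(i,T)$ is named by at least $e^{-\pi(i,T)}|\cK|$ members. Keep only these members, and apply Lemma~\ref{lem:spread}(i) to obtain the next position. This is a legal reply in the game of every surviving member, and the score has decreased by at most $\pi(i,T)$.

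The games have bounded length, so we eventually reach a position with one member. Its score is $\gamma w$, and the total decrease in score is at most what this member has paid. By \eqref{eq:start},
$$\log|\cM|\le|Z^*|+(3m+1)\gamma w+c_1,$$
which gives (G2). It remains to prove the claim.

\smallskip
{\noindent\bf The strategy.}
Fix $D$. We define a recursive procedure $\textsc{Absorb}(u)$, where $u=(A',B',d-e)$ is a good node with $A\subseteq A'\subseteq B'\subseteq D$. We call $e$ the \emph{depth} of the call. The procedure is only called when all members of the current position contain $A'$, and when it returns they will all contain $B'$. The strategy is to run $\textsc{Absorb}(A,D,d-1)$ and then stop.

The depth will always be either $h_m$, or of the form $jh_i$ with $0\le i<m$ and $1\le j\le L_i$. This representation is unique, since $(L_i+1)h_i=h_{i+1}$. The procedure has three steps.
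\begin{itemize}
\item {\it Step 1.} If $e=h_{i+1}$ for some $0\le i<m$, name $(i,T)$, where $T$ is the set of free elements of $Y_i\cap I(u)$. If $e=h_m$, return.
\item {\it Step 2.} Write $e=jh_i$ with $1\le j\le L_i$. Choose an $i$-tuple $f$ at $u$ by the rule \eqref{eq:rule} below. For each $a$ with $p_a<p_{i+1}$, take an $h_i$-refinement of $u$ containing $f_a$, and call $\textsc{Absorb}$ on its pieces in order, from $A'$ up to $f_a$.
\item {\it Step 3.} Take any $h_i$-refinement of $u$, and call $\textsc{Absorb}$ on all its pieces in order.
\end{itemize}
The refinements in Steps 2 and 3 exist because $d-e\ge h_m-L_ih_i\ge h_i$.

We check that every call fixes all elements of its window. Consider first a call of depth $h_m$. For each $i$ it is nested in, or equal to, a call of depth $h_{i+1}$, and that call has fixed all elements of $Y_i$ in its own window. The elements of $Z^*$ were fixed from the start. So the assertion holds at depth $h_m$, and for the other depths it follows from Step 3 by induction. In particular the procedure has the promised effect, and the condition for making each call is met.

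A call of depth $jh_i$ makes at most $m2^{h_i}\le(2m)^{h_i}$ direct subcalls, all of depth $(j+1)h_i$. So there are at most $(2m)^{e-1}$ calls of depth $e$, and
\begin{equation}\label{eq:calls}
\text{at most $R_i$ calls have depth at most $h_{i+1}$.}
\end{equation}
By induction, the node of a call of depth $e$ is a piece of an $e$-refinement of $v$. Hence every entry of the tuple $f$ in Step 2 occurs in an $h_{i+1}$-refinement of $v$. So does every member of $\cM$.

\smallskip
{\noindent\bf The size of the fingerprint.}
Fix $0\le i<m$ and put $\theta:=1-\eta_i$. For $z\in Y_i$, $X\subseteq Y_i$ and $1\le j\le L_i+1$, define
$$t_j(z):=|\{j':j\le j'\le L_i,\ z\in Z_{i,d-j'h_i}\}|\qquad\text{and}\qquad W_j(X):=\sum_{z\in X}\theta^{t_j(z)}.$$
The elements of $Y_i$ are $i$-saturated at $d$, so $t_1(z)\ge L_i/K$. Also $W_{L_i+1}(X)=|X|$.

For a call on a node $u$ of depth $jh_i$, where $1\le j\le L_i+1$, let $F(u)$ be the set of elements of $Y_i\cap I(u)$ that are free when the call begins. Different calls of the same depth have disjoint sets $F(u)$, because each call fixes its window. The sets named with index $i$ are exactly the sets $F(u)$ with $j=L_i+1$.

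Consider a call with $j\le L_i$. Let $X:=F(u)\cap Z_{i,d-jh_i}$, which is $i$-usable at $u$. For $0\le t<L_i$, let $X_t:=\{z\in X:t_{j+1}(z)=t\}$. Given an $i$-tuple $f$, write $x(S,t):=\val(f,S\cap X_t)$. The random tuple witnessing usability has $\E\, x(S,t)\ge\eta_i|S\cap X_t|-1$. Moreover $\sum_S\omega_i(S)\le\eta_{i+1}w$ by \eqref{eq:poor}. So, using \eqref{eq:cover}, there is an $i$-tuple $f$ at $u$ with
\begin{equation}\label{eq:rule}
\sum_t\theta^t\sum_S\omega_i(S)\,x(S,t)\ge\eta_iW_{j+1}(X)-L_i\eta_{i+1}w.
\end{equation}
This is the tuple that we use in Step 2.

Let $\cK$ be the position at the end of Step 2. All its members contain
$$U:=\bigcup_{p_a<p_{i+1}}f_a.$$
Let $E$ be the set of elements of $X\setminus U$ that are fixed in $\cK$. These elements were not in the window of any subcall in Step 2. We now show that $E$ must be large, as otherwise a typical member of $\cK$ would extend $f$.

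Call an up-set of $P_i$ \emph{open} if it contains no element below $p_{i+1}$; the empty set is open. An element lies outside $U$ exactly when its type is open. Let $y(S,t)$ be the largest integer $y\le x(S,t)$ such that $S\cap X_t$ contains at least $y$ free elements of each open type. Since $S\cap X_t$ contains at least $x(S,t)$ elements of each type,
\begin{equation}\label{eq:freed}
|E\cap S\cap X_t|\ge x(S,t)-y(S,t).
\end{equation}

Choose $D'\in\cK$ uniformly at random. As $U\subseteq D'$, the sequence $f':=(f_1,\dots,f_i,D')$ is an $(i+1)$-tuple, and it is at $v$ by the remark following \eqref{eq:calls}. Suppose that $y:=y(S,t)\ge s$. By Lemma~\ref{lem:spread}(ii), with probability at least $1/2$ the following holds for every open $\tau$: among the elements of $S$ of type $\tau$ with respect to $f$, at least $\beta y$ lie in $D'$ and at least $\beta y$ do not.

In this event $\val(f',S)\ge\beta y$. To see this, let $\tau'$ be an up-set of $P_{i+1}$ and put $\tau:=\tau'\cap P_i$. If $\tau$ is open, the required elements have just been found. If it is not, then $p_{i+1}\in\tau'$. The at least $y$ elements of $S$ of type $\tau$ then lie in $U\subseteq D'$, so they have type $\tau'$ with respect to $f'$.

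Thus $\E\val(f',S)\ge\beta(y(S,t)-s)/2$, and this is trivially true when $y(S,t)<s$ as well. By \eqref{eq:poor}, for each $t$,
$$\sum_S\omega_i(S)\,y(S,t)\le(s+2/\beta)\eta_{i+1}w.$$
Combining this with \eqref{eq:cover}, \eqref{eq:rule} and \eqref{eq:freed} gives
$$W_{j+1}(E)\ge\eta_iW_{j+1}(X)-\xi_iw.$$

Now let $u'$ range over the direct subcalls of our call. The sets $F(u')$ are disjoint subsets of $F(u)\setminus E$. Indeed, the subcalls in Step 2 have their windows inside $U$, and those in Step 3 begin after $E$ has been fixed. Hence
$$\sum_{u'}W_{j+1}(F(u'))\le W_{j+1}(F(u))-\eta_iW_{j+1}(X)+\xi_iw=W_j(F(u))+\xi_iw.$$
The equality holds because, for $z\in F(u)$, we have $t_j(z)=t_{j+1}(z)+1$ if $z\in X$, and $t_j(z)=t_{j+1}(z)$ otherwise.

Sum this inequality over all calls of depths $h_i,2h_i,\dots,L_ih_i$. The calls of depth $h_i$ have $\sum W_1(F(u))\le\theta^{L_i/K}w$. By \eqref{eq:calls}, there are at most $R_i$ moves with index $i$, and the sets named in them have total size at most $(\theta^{L_i/K}+R_i\xi_i)w$. By \eqref{eq:const}, their total price is at most
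$$\lambda_i(\theta^{L_i/K}+R_i\xi_i)w+R_ie^{-\lambda_i}w+R_i\log(2m)\le3\gamma w+R_i\log(2m).$$
Summing over $i$ proves Claim~\ref{cl:strategy}, and with it Lemma~\ref{lem:key}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We build a network through which the elements of the ground set travel. Each element has $K$ opportunities to join a chain, but no two elements have opportunities that interleave for long. The constants in this subsection are unrelated to the earlier ones. Fix $K\ge3$, and an integer $b\ge2$ with $(b+1)^{K/b}\le2$.

\smallskip
{\noindent\bf The network.}
Let $\cH$ be a rooted tree on a vertex set $\{0,1,\dots,H\}$ with the following properties:
\begin{itemize}
\item the root is $0$ and has one child, and all leaves have depth $K$;
\item each vertex together with its descendants forms an interval that begins with that vertex;
\item each non-root vertex $\ell$ of depth less than $K$, with parent $\ell'$, has exactly $b^{\ell-\ell'}$ children.
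\end{itemize}
Such a tree can be grown depth first. A new vertex receives the least unused label, and this label determines its number of children. The growth of each subtree terminates, by induction on $K$ minus the depth of its root.

Now take the complete $b$-ary tree whose leaves have height $0$ and whose root has height $H$. Its non-leaf vertices are called \emph{gates}. A \emph{wire} is a pair $(u,v)$ of vertices of this tree such that $v$ is an ancestor of $u$, and the height of $u$ is the parent in $\cH$ of the height of $v$.

Each leaf has one outgoing wire. A gate of height $\ell$ has $b^{\ell-\ell'}\ge b$ incoming wires, where $\ell'$ is the parent of $\ell$ in $\cH$. Unless $\ell$ is a leaf of $\cH$, it has the same number of outgoing wires.

Place $b$ \emph{tokens} on each leaf, so that there are $n_K:=b^{H+1}$ tokens, and send them along the wires so that every wire carries exactly $b$ tokens. At a gate with outgoing wires, we route the tokens along the edges of a simple $b$-regular bipartite graph between the incoming and the outgoing wires. Thus two tokens that arrive at a gate on the same wire leave it on different wires. Each token \emph{visits} $K$ gates, whose heights, preceded by $0$, form a path from the root to a leaf in $\cH$.

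Number the gates in postorder, and regard the number of a gate as the time at which it is visited. Leaves are given time $0$. Ancestors come later than their descendants, and the gates of any subtree occupy an interval of times.

\begin{claim}\label{cl:ds}
For two distinct tokens, there are no five disjoint intervals of time each of which contains a visit by both.
\end{claim}

\begin{proof}
Let $v$ be the lowest common ancestor of their starting leaves. The visits of the two tokens strictly below $v$ lie in disjoint subtrees. So, among these visits, all those by one token precede all those by the other. The remaining visits come later. They lie on the path from $v$ to the root, where time increases with height.

The heights visited by the two tokens form two paths in $\cH$, which have a common initial segment. The part of this segment at or above the height of $v$ gives gates that both tokens visit consecutively. There are at most two of these, by the routing rule. After the common segment, all the heights of one token are less than all the heights of the other.

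List the visits in order of time, writing $x$ or $y$ for a visit by just the first or just the second token, and $c$ for a common visit. The word consists of a block of the form $x^*y^*$ or $y^*x^*$, then at most two letters $c$, and then another such block. An interval containing visits by both tokens contains a letter $c$, or an adjacent pair $xy$ or $yx$. The number of such letters and pairs is at most $4$ if $c$ occurs, and at most $3$ otherwise.
\end{proof}

Given $n\ge n_K$, take $\lfloor n/n_K\rfloor$ copies of the network on disjoint sets of tokens, and run them one after another. All leaves still have time $0$. Identify the tokens with the elements of $[n']$, where $n/2\le n'\le n$. Claim~\ref{cl:ds} remains true, and there are $Kn'/b$ wires.

\smallskip
{\noindent\bf The family.}
For a function $\kappa:[n']\to[K]$ and a time $t\ge0$, let $B_t(\kappa)$ be the set of tokens $z$ that have made at least $\kappa(z)$ visits by time $t$. For each $\kappa$ these sets form a chain.

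A wire $(u,v)$ is \emph{in use} at time $t$ if $t$ is at least the time of $u$ and less than the time of $v$. The number of its tokens that lie in $B_t(\kappa)$ is the same at all such times. The list of these numbers, over all wires, is the \emph{profile} of $\kappa$. There are at most $(b+1)^{Kn'/b}\le2^{n'}$ profiles, so one of them is shared by at least $(K/2)^{n'}$ functions. Let $\cF$ consist of the sets $B_t(\kappa)$ for these functions $\kappa$ and all $t$.

At any time, each token is either on a wire in use, or has made all its visits and so lies in $B_t(\kappa)$. Hence $|B_t(\kappa)|$ depends only on $t$. It follows that the chain $\{B_t(\kappa)\}_t$ determines $B_t(\kappa)$ for each $t$, and so determines $\kappa$. Therefore $\ch(\cF)\ge(K/2)^{n/2}$. As $K$ is arbitrary, it remains to show that $\cF$ is induced $Q_6$-free.

Suppose that $B=B_t(\kappa)$ and $B'=B_{t'}(\kappa')$ are members of $\cF$ with $B\subsetneq B'$. Comparing sizes gives $t<t'$. We claim that
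\begin{equation}\label{eq:visit}
\text{every $z\in B'\setminus B$ makes a visit in the interval $(t,t']$.}
\end{equation}
Otherwise $z$ is on the same wire at both times. The sets $B\subseteq B'$ contain equally many tokens of this wire, and so they contain the same ones, a contradiction.

Now suppose that $\phi:2^{[6]}\to\cF$ is an induced copy of $Q_6$. For each $i\in[6]$, choose $z_i\in\phi(\{i\})\setminus\phi([6]\setminus\{i\})$. Then $z_i\in\phi(J)$ if and only if $i\in J$. For each $J$, choose a time $t(J)$ at which $\phi(J)$ occurs. Put $J_0:=\emptyset$, and for $0\le a\le4$ let $J_{a+1}$ be a set of the form $J_a\cup\{i\}$, with $i\notin J_a$, whose time is as large as possible. By \eqref{eq:visit}, every $z_i$ with $i\notin J_a$ makes a visit in $(t(J_a),t(J_{a+1})]$. So the two tokens $z_i$ with $i\notin J_4$ both make visits in each of these five disjoint intervals. This contradicts Claim~\ref{cl:ds}.\qed

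\subsection{Proofs of Corollaries~\ref{cor:branch} and~\ref{cor:ramsey}}

\begin{proof}[Proof of Corollary~\ref{cor:branch}]
There are at least $n^{\delta\ell}\ge n^{\delta^2n}$ chains $B_0\subsetneq\dots\subsetneq B_\ell$ with $B_j\in\cF_j$ for all $j$. By Theorem~\ref{thm:upper}, this exceeds $\ch^*(n,P)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
The all-red colouring shows that $R(P,Q_n)\ge n$. Fix $\delta>0$ and put $k:=\lceil\delta n\rceil$. If a colouring of $2^{[n+k]}$ has no red induced $Q_n$, then Lemma~\ref{lem:chain} gives $k!=n^{(\delta+o(1))n}$ distinct blue chains. By Theorem~\ref{thm:upper}, for large $n$ there is a blue induced copy of $P$.
\end{proof}

\section{Further discussion and observations}\label{sec:further}

The proof of Theorem~\ref{thm:lower} rests on the fact that an induced $Q_6$ needs two elements of the ground set that can be switched on at many interleaved times. A ladder needs only one element that can be switched on many times, and for ladders the exponential bound is true. The proof is a labelling argument of the kind used by Seidenberg~\cite{seid} for the Erd\H{o}s--Szekeres theorem.

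\begin{observation}\label{obs:ladder}
For all $h,n\in\mathbb N$ we have $\ch^*(n,C_h\times C_2)\le2(8h)^n$.
\end{observation}

\begin{proof}
Let $\cF$ be induced $(C_h\times C_2)$-free. For $A\subsetneq A'$ in $\cF$ and $z\in A'\setminus A$, let $\lambda(A,A',z)$ be the largest $j$ for which there are pairs $(A_1,A_1'),\dots,(A_j,A_j')=(A,A')$ of members of $\cF$ such that:
\begin{itemize}
\item $A_i\subseteq A_i'$ and $z\in A_i'\setminus A_i$ for all $i\le j$;
\item $A_i\subsetneq A_{i+1}$, $A_i'\subsetneq A_{i+1}'$ and $A_{i+1}\not\subseteq A_i'$ for all $i<j$.
\end{itemize}
These sets form an induced $C_j\times C_2$, so $\lambda(A,A',z)<h$. Given a maximal chain of $\cF$, label each element $z$ that enters the chain at a step $(A,A')$ by $\lambda(A,A',z)$.

Suppose that two distinct maximal chains have the same endpoints and the same labels. They agree up to some set $A$, and then continue with incomparable sets $B$ and $B'$ respectively. Let $(D,D')$ be the step of the second chain with $B\not\subseteq D$ and $B\subseteq D'$, and choose $z\in B\setminus D$. Since $B'\subseteq D$, we have $A\subsetneq D$, $B\subsetneq D'$ and $D\not\subseteq B$. Hence $\lambda(D,D',z)>\lambda(A,B,z)$, a contradiction.

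So there are at most $4^nh^n$ maximal chains, and each contains at most $2^{n+1}$ chains.
\end{proof}

We have not determined the order of $\log\ch^*(n,P)$, and the gap between our bounds is wide. The recursion \eqref{eq:const} makes the constant in Theorem~\ref{thm:upper} a tower in $1/\eps$ whose height grows with $|P|$. The recursion defining $\cH$ is of Ackermann type, so the base of the exponential in Theorem~\ref{thm:lower} tends to infinity extremely slowly. We suspect that the lower bound is closer to the truth. It would also be interesting to characterise the posets for which $\ch^*(n,P)$ is at most exponential.

Our construction needs many different times. If there are only $k$ times and $n$ is much larger than $k$, then by the pigeonhole principle many tokens make identical visits, and Claim~\ref{cl:ds} fails. This suggests that short chains behave better than long ones.

\begin{conjecture}\label{conj:short}
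For every poset $P$ there is a constant $C$ such that every induced $P$-free family in $2^{[n]}$ contains at most $C^n$ chains with at most $\sqrt n$ elements.
\end{conjecture}

Applied to equally spaced subchains of the chains in Lemma~\ref{lem:chain}, Conjecture~\ref{conj:short} would give $R(P,Q_n)=n+O(n/\log n)$. By a theorem of Axenovich and Winter~\cite{awin}, this would be best possible for every $P$ that is not a disjoint union of mutually incomparable chains.

\end{document}
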